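\documentclass[12pt]{article}
\usepackage{hyperref}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{A short derivation of the unique normal forms\\
near a degenerate elliptic fixed point\\ of an area-preserving map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gelfreich and Gelfreikh found a unique formal normal form for an area-preserving map
at a resonant elliptic fixed point with vanishing twist, and for its two-parameter
unfolding. We give a short proof of their result. When the leading part of the
Hamiltonian is used as a coordinate, the homological equation becomes a first order
differential equation in the action. One integration then replaces the study of its
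matrices. Individual maps and families are covered by the same argument.
\end{abstract}

\section{Introduction}

The motion near a periodic orbit of a Hamiltonian system with two degrees of freedom is
governed by an area-preserving map $F_0$ of the plane with $F_0(0)=0$. Suppose that
$DF_0(0)$ is a rotation $R=R_{\alpha_0}$ and that the multiplier
$\lambda_0=e^{i\alpha_0}$ is a primitive root of unity of order $n\ge3$. Then $F_0$ is
formally conjugate to $R\circ\Phi^1_H$, where $\Phi^t_H$ is the flow of a formal
Hamiltonian with $H\circ R=H$ \cite{AKN,Tak74}. In the symplectic polar coordinates,
given by
\[
z=x+iy=\sqrt{2I}\,e^{i\varphi},
\]
the series $H$ may contain every harmonic of $n\varphi$, and it is not determined by the
map.

Gelfreich and Gelfreikh showed that the harmonics $1$ and $\cos n\varphi$ are enough,
and that the normal form becomes unique once certain powers of $I$ are also removed.
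They treated the generic case in \cite{GG2009}, and the case when the twist term $I^2$
is absent in \cite{GG2013}. The vanishing of the leading resonant term was later studied
by the same method in~\cite{G2018}.

The proof in \cite{GG2013} rests on the matrix of the homological operator in the basis
$z^k\bar z^l$. This matrix is examined separately for $n=4$, $n=5$, $n=6$ and $n\ge7$,
and each case splits further according to the residue class of the order. For $n=4$ the
analysis is written out and uses tridiagonal determinants. For $n\ge5$ its outcome is
recorded in two tables. Families are handled by a second induction.

In this paper we prove the same statements without these matrices. We take the leading
part $h$ of the Hamiltonian and the action $I$ as independent variables. The homological
operator then splits into $f\mapsto\partial_If$ and
$g\mapsto\sqrt Q\,\partial_I(\sqrt Q\,g)$, where $Q$ is an explicit polynomial. Both
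existence and uniqueness come down to the fact that certain Taylor coefficients of
$Q^{-1/2}$ do not vanish, and this can be seen from the binomial series.

Several ingredients are borrowed. As in \cite{GG2009,GG2013}, we use Lie series
\cite{Deprit1969} and absorb the kernel of the homological operator into functions of
the Hamiltonian; see also Baider and Sanders \cite{BS1991}. Our weight is a version of
the $\delta$-order of \cite{GG2013}. The variables $I,X,Y$ below are the usual
invariants of a rotation. Solving a homological equation by integration at fixed energy
is familiar from the classification of functions under volume-preserving maps, which
goes back to Fran\c coise \cite{F1978}. The closest instance we know is due to
Martynchuk and V\~u Ng\d{o}c \cite{MV2023}, who separate even and odd parts for the
Hamiltonians $\xi^2\pm x^k$ much as we do here. The second of the two operators above
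is the one from Hermite's reduction of hyperelliptic integrals. Our contribution is the
use of these tools in the resonant problem, and in particular the proof of
Lemma~\ref{Le:T}.

The theorems are stated in Section~\ref{Se:nf} and proved in Section~\ref{Se:proofs}.

\section{Unique normal forms\label{Se:nf}}

Let $F_p$ be a real-analytic or $C^\infty$ family of area-preserving maps which depends
on finitely many parameters $p$, with $F_p(0)=0$ and $DF_p(0)=R_{\alpha_p}$. An
individual map is a family with no parameters. Following \cite{GG2013}, we start from
coordinates in which the non-resonant terms of low order have been removed, so that
$F_p$ is given by
\begin{equation}\label{Eq:pre}
z\mapsto a_p(z\bar z)\,z+b_p(z\bar z)\,\bar z^{n-1}+O(|z|^{n+1}).
\end{equation}
Here $a_p$ and $b_p$ are polynomials and $a_p(0)=\lambda_p=e^{i\alpha_p}$. The main
result is Theorem~1 of \cite{GG2013}.

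\begin{theorem}\label{Th:map}
Let $n\ge5$, $a_0'(0)=0$, $a_0''(0)\ne0$ and $b_0(0)\ne0$. Then a formal canonical change
of variables takes $F_0$ to $R\circ\Phi^1_H$ for exactly one real series
\[
H=I^3\sum_{k\ge0}A_kI^k+I^{n/2}\cos n\varphi\sum_{k\ge0}B_kI^k
\]
with $B_0>0$ and the following property:
\begin{itemize}
\item for $n=5$: \ $A_k=0$ when $k\equiv1\pmod5$, and $B_k=0$ when $k\equiv4\pmod5$;
\item for $n\ge6$: \ $B_k=0$ when $k\equiv2\pmod3$.
\end{itemize}
\end{theorem}

For a family we put
\[
\delta=\alpha_0-\alpha_p,\qquad \nu=ia_p'(0)/\lambda_p .
\]
In a generic two-parameter unfolding one can take $p=(\delta,\nu)$, and the next
statement is then Theorem~3 of \cite{GG2013}.

\begin{theorem}\label{Th:family}
Let $F_0$ satisfy the assumptions of Theorem~\ref{Th:map}. Then a formal canonical change
of variables takes $F_p$ to $R\circ\Phi^1_H$ for exactly one series
\[
H=\delta I+\nu I^2+I^3\sum_{k\ge0}A_k(p)I^k+I^{n/2}\cos n\varphi\sum_{k\ge0}B_k(p)I^k
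\]
such that $A_k,B_k\in\mathbb R[[p]]$ vanish for the indices listed in
Theorem~\ref{Th:map} and $B_0(0)>0$.
\end{theorem}

The sign of $B_0$ has to be fixed, because the rotation by $\pi/n$ reverses the signs of
all $B_k$. A few extra lines give the result for strong resonances, which is Theorem~2
of \cite{GG2013}.

\begin{theorem}\label{Th:strong}
Let $n\in\{3,4\}$ and $b_0(0)\ne0$. Then a formal canonical change of variables takes
$F_0$ to $R\circ\Phi^1_H$ for exactly one real series
\[
H=I^2\sum_{k\ge0}A_kI^k+I^{n/2}\cos n\varphi\sum_{k\ge0}B_kI^k
\]
with $B_0>0$, $A_k=0$ when $k\equiv-3\pmod n$, and $B_k=0$ when $k\equiv-1\pmod n$.
\end{theorem}

All changes of variables are formal series in $x,y,p$ which preserve $dx\wedge dy$ and
the origin $x=y=0$, and leave $p$ unchanged. The {\em order} of a term is its degree in
$x,y$. A Hamiltonian has no terms of order less than two, and no terms of order two at
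$p=0$. We write $\{f,g\}=f_xg_y-f_yg_x=f_Ig_\varphi-f_\varphi g_I$, so that
\begin{equation}\label{Eq:Lie}
f\circ\Phi^1_\chi=f+\{f,\chi\}+\tfrac1{2!}\{\{f,\chi\},\chi\}+\cdots .
\end{equation}
We quote only two classical facts, from which \cite{GG2013} also starts (see
\cite{AKN,Tak74} and \cite[Sections 1 and 3]{GG2009}).
\begin{enumerate}
\item[(B)] {\em Birkhoff normal form.} A change of variables makes $F_p$ commute with $R$
without altering the terms of order at most $n$ in (\ref{Eq:pre}).
\item[(T)] {\em Formal interpolation.} A formal canonical map whose linear part at $p=0$
is the identity equals $\Phi^1_\chi$ for a unique Hamiltonian $\chi$. In particular,
$\chi\circ R=\chi$ if the map commutes with~$R$.
\end{enumerate}

\section{Simplification of invariant Hamiltonians\label{Se:proofs}}

Until Section~\ref{Se:strong} we assume that $n\ge5$.

\subsection{Invariant series and their weights}

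Fix $\beta>0$ and let
\[
X=\beta I^{n/2}\cos n\varphi,\qquad Y=\beta I^{n/2}\sin n\varphi .
\]
These are polynomials in $x,y$, and
\begin{equation}\label{Eq:rel}
Y^2=\beta^2I^n-X^2,\qquad \{X,I\}=nY,\qquad \{I,Y\}=nX,\qquad
\{X,Y\}=\tfrac12n^2\beta^2I^{n-1}.
\end{equation}
A series invariant under $R$ is a series in $z\bar z$, $z^n$, $\bar z^n$ and $p$. By the
first relation, a real invariant series can therefore be expanded in the monomials
$X^jI^k$ and $YX^jI^k$ with coefficients in $\mathbb R[[p]]$. The expansion is unique,
since the functions $\cos^jn\varphi$ and $\sin n\varphi\cos^jn\varphi$ are linearly
independent.

Let $m=\min\{n,6\}$. We give {\em weight} $2$ to $I$, and weight $m$ to $X$, $Y$ and each
parameter. Homogeneity will always refer to the weight. The {\em leading part} of a
series is the sum of its terms of least weight. Since $n\ge m$, the relations
(\ref{Eq:rel}) and the Leibniz rule show that the product of two terms of weights $v$
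and $w$ contains only weights $\ge v+w$, and their bracket only weights $\ge v+w-2$.
They also show that a bracket of invariant series has no terms of order less than~$n$.

The Hamiltonians of interest will have the leading part
\[
h=X+\gamma I^3,\qquad\text{where $\gamma=0$ if $m=5$ and
$\gamma\in\mathbb R\setminus\{0\}$ if $m=6$.}
\]
Theorem~\ref{Th:map} excludes the following monomials, which we call $E_0,E_1,E_2,\dots$:
\[
I^4,\ XI^4,\ I^9,\ XI^9,\ \dots\quad(m=5),\qquad\qquad
XI^2,\ XI^5,\ XI^8,\ \dots\quad(m=6).
\]
In both cases $E_j$ has weight $jm+2m-2$. All other monomials of the form $I^k$ or $XI^k$
are called {\em normal}. A series is normal if it involves only these monomials, with
coefficients in $\mathbb R[[p]]$.

\begin{proposition}\label{Pr:main}
Let $H$ be an invariant series with leading part $h$.
\begin{enumerate}
\item[(i)] A change of variables which commutes with $R$ makes $H$ normal and preserves
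its leading part and its terms of order less than $n$.
\item[(ii)] Let $\chi$ be an invariant Hamiltonian. If $H$ and $H\circ\Phi^1_\chi$ are
both normal, then they are equal.
\end{enumerate}
\end{proposition}

\subsection{The homological operator}

For a homogeneous $\chi$ of weight $w$, let $\Lambda\chi$ be the part of $\{h,\chi\}$ of
weight $w+m-2$. The operator $\Lambda$ is linear over $\mathbb R[p]$, so we may ignore the
parameters while we study it.

Let $\mathcal P=\mathbb R[X,I]=\mathbb R[h,I]$, and let a prime denote the derivative in
$I$ {\em at fixed $h$}. We have $\{h,h\}=0$ and $\{h,I\}=nY$. Hence $\{h,f\}=nYf'$ for
$f\in\mathcal P$. Taking $f=Y^2=\beta^2I^n-(h-\gamma I^3)^2$ we get
$\{h,Y\}=\frac n2(Y^2)'$. Consequently, for $f,g\in\mathcal P$,
\begin{equation}\label{Eq:Lambda}
\Lambda(f+Yg)=n\,(Yf'-Tg),\qquad Tg=Qg'+\tfrac12Q'g,
\end{equation}
where $Q$ is the leading part of $-Y^2$:
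\[
Q=(h-\gamma I^3)^2-\epsilon I^m,\qquad
\text{$\epsilon=\beta^2$ if $n=m$,\quad $\epsilon=0$ if $n>m$.}
\]
Let $\mathcal N\subset\mathcal P$ be the span of the normal monomials.

\begin{lemma}\label{Le:T}
The operator $T$ is injective and $\mathcal P=T\mathcal P\oplus\mathcal N$.
\end{lemma}

\begin{proof}
The operator $T$ raises weights by $2m-2$. So does the correspondence
\[
X^jI^k\mapsto X^{j+2}I^{k-1}\quad(k\ge1),\qquad X^j\mapsto E_j,
\]
which is a bijection from all monomials of $\mathcal P$ onto those which are not normal.
Thus, weight by weight, $T:\mathcal P\to\mathcal P/\mathcal N$ acts between spaces of the
same finite dimension. It is enough to show that $Tg\notin\mathcal N$ for every
homogeneous $g\ne0$.

Suppose that $Tg\in\mathcal N$. After scaling, $g=h^jI^k+\cdots$, where the dots stand for
lower powers of $h$. Then $Tg=kh^{j+2}I^{k-1}+\cdots$. Elements of $\mathcal N$ are at
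most linear in $h$, so $k=0$. Therefore $g$ has weight $jm$, and $Tg$ has the same weight
as $E_j$.

Now set $h=1$. Then $g$ and $Q$ are polynomials in $I$ with $g(0)=Q(0)=1$ and
$\deg g\le jm/2$. Since $Tg=\sqrt Q\,(\sqrt Q\,g)'$, we have in $\mathbb R[[I]]$
\begin{equation}\label{Eq:int}
\sqrt Q\,g=1+\int_0^I\frac{Tg}{\sqrt Q}\,dI .
\end{equation}

If $m=5$, the weight of $I^k$ is even and that of $XI^k$ is odd, so no normal monomial has
the weight of $E_j$. Hence $Tg=0$ and $(1-\beta^2I^5)g^2=1$, which is impossible for a
polynomial.

If $m=6$, the only normal monomial with the weight of $E_j$ is $I^{3j+5}$. Hence
$g=Q^{-1/2}+O(I^{3j+6})$. As $\deg g\le3j$, the series $Q^{-1/2}$ cannot contain
$I^{3j+3}$. But with $t=\gamma I^3$,
\[
Q^{-1/2}=\frac1{1-t}\left(1-\frac{\epsilon}{\gamma^2}\,\frac{t^2}{(1-t)^2}\right)^{-1/2},
\]
and every power of $t$ has a positive coefficient here, because $\epsilon/\gamma^2\ge0$.
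\end{proof}

\medskip

The map $f\mapsto f'$ sends $\mathcal P$ onto itself and has kernel $\mathbb R[h]$. So
(\ref{Eq:Lambda}) and the lemma give, with the parameters restored,
\begin{equation}\label{Eq:split}
\{\text{invariant polynomials}\}=\operatorname{Im}\Lambda\oplus\{\text{normal polynomials}\},
\qquad \ker\Lambda=\mathbb R[h,p].
\end{equation}

\begin{proof}[Proof of Proposition~\ref{Pr:main}]
(i) The leading part $h$ is normal. Take $w=m+1,m+2,\dots$ in turn, and let $H_w$ be the
part of weight $w$ of the current Hamiltonian. By (\ref{Eq:split}), $H_w+\Lambda\chi$ is
normal for some homogeneous $\chi$ of weight $w-m+2\ge3$. By (\ref{Eq:Lie}), the change
$\Phi^1_\chi$ adds $\Lambda\chi$ to $H_w$ and affects neither the lower weights nor the
orders less than $n$. These changes commute with $R$. Their composition converges
formally, since the weights of the generators tend to infinity.

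(ii) Suppose that $u=\{H,\chi\}\ne0$. An invariant Hamiltonian contains only weights
$\ge3$. So by (\ref{Eq:Lie}) the series $u$ has the same leading part as
$H\circ\Phi^1_\chi-H$, and this leading part is normal.

Among the invariant solutions $\eta$ of $\{H,\eta\}=u$, choose one whose leading part
$\eta_0$ has the largest weight. This is possible, as that weight is bounded by the least
weight in $u$. If $\Lambda\eta_0=0$, then $\eta_0=q(h,p)$ for a polynomial $q$, and
$\eta-q(H,p)$ is a solution which starts with a larger weight. So $\Lambda\eta_0\ne0$, and
$\Lambda\eta_0$ is the leading part of $u$. This contradicts (\ref{Eq:split}). Hence $u=0$
and $H\circ\Phi^1_\chi=H$.
\end{proof}

\subsection{Maps and families\label{Se:maps}}

\begin{proof}[Proof of Theorems~\ref{Th:map} and~\ref{Th:family}]
By (B) and (T) we may assume that $F_p=R\circ\Phi^1_H$ with an invariant Hamiltonian
\[
H=K(I)+\operatorname{Re}(cz^n)+O(|z|^{n+2}),
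\]
where $K$ and $c$ depend on $p$. The equation of motion is
$\dot z=-iK'(I)z-in\bar c\bar z^{n-1}+O(|z|^{n+1})$. Comparing its time-one map with
(\ref{Eq:pre}), we find
\[
a_p(2I)=\lambda_0e^{-iK'(I)}+O(I^3),\qquad b_0(0)=-in\lambda_0\bar c(0).
\]
Thus $K=\delta I+\nu I^2+\kappa I^3+\cdots$, and at $p=0$ the assumptions give
$\delta=\nu=0$, $\kappa\ne0$ and $c\ne0$. A rotation makes $c(0)$ positive. Then $H$ has the
leading part $h$, where $\beta=2^{n/2}c(0)$ and, for $n\ge6$, $\gamma=\kappa(0)$.
Proposition~\ref{Pr:main}(i) provides the required normal form, which we again call~$H$.

Let $\tilde H$ be another such form, so that
$\Psi^{-1}\circ R\circ\Phi^1_H\circ\Psi=R\circ\Phi^1_{\tilde H}$ for some change of
variables $\Psi$. Taking $n$-th iterates we get
$\Phi^1_{nH\circ\Psi}=\Phi^1_{n\tilde H}$. By (T), $\tilde H=H\circ\Psi$, and it follows
that $\Psi$ commutes with $R$. The linear part of $\Psi$ at $p=0$ commutes with $R$ and
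has determinant one, so it is a rotation $R_\theta$. Using (T) again, we write
$\Psi=R_\theta\circ\Phi^1_\chi$ with an invariant Hamiltonian $\chi$.

A rotation fixes $I$ and acts linearly on $X,Y$, so it does not lower weights. The leading
part of $\tilde H$ is therefore
\[
h\circ R_\theta=X\cos n\theta-Y\sin n\theta+\gamma I^3 .
\]
Since $\tilde H$ is normal and its coefficient $B_0$ is positive at $p=0$, we get
$e^{in\theta}=1$. Then $R_\theta$ is a power of $R$ and $\tilde H=H\circ\Phi^1_\chi$.
Proposition~\ref{Pr:main}(ii) gives $\tilde H=H$.
\end{proof}

\bigskip

\noindent{\bf Remark.} For $n=6$ the series $Q^{-1/2}$ is, up to scaling, the generating
function of the Legendre polynomials. The reality of $\gamma$ has to be used at some point.
Indeed,
\[
T(h+\gamma I^3)=-3(2\gamma^2+\beta^2)hI^5+6\gamma(\gamma^2-\beta^2)I^8,
\]
so over $\mathbb C$ the lemma fails when $2\gamma^2+\beta^2=0$.

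\subsection{Strong resonances\label{Se:strong}}

\begin{proof}[Proof of Theorem~\ref{Th:strong}]
Now $m=n$. As before, $b_0(0)\ne0$ means that $c\ne0$. After a rotation the leading part
of the Hamiltonian is $h=X+\gamma I^2$, where $\gamma=0$ for $n=3$ and $\gamma$ is any real
number for $n=4$. Accordingly, $Q=(h-\gamma I^2)^2-\beta^2I^n$. The excluded monomials are
$I^{n-1},XI^{n-1},I^{2n-1},XI^{2n-1},\dots$, and again $E_j$ has weight $jm+2m-2$. The only
step which needs a new check is the contradiction derived from (\ref{Eq:int}). For $n=3$
the parity argument given for $m=5$ applies.

Let $n=4$ and $h=1$, so that $X=1-\gamma I^2$ and $\deg g\le2j$. Put
\[
S=XQ^{-1/2}=(1-\beta^2I^4X^{-2})^{-1/2}=1+O(I^4).
\]
Both $S$ and $Q^{-1/2}=S/X$ are series in $\gamma I^2$ and $\beta^2I^4$ with non-negative
coefficients, and both contain every power of $\beta^2I^4$. Their coefficients of $I^{4l}$
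involve only even powers of $\gamma$, and so are positive for all $l\ge0$.

If $j$ is odd, $Tg$ is a multiple of $I^{2j+3}$. Then (\ref{Eq:int}) gives
$g=Q^{-1/2}+O(I^{2j+4})$, which fails at the term $I^{2j+2}$. If $j$ is even, $Tg$ is a
multiple of $XI^{2j+1}$. Then (\ref{Eq:int}) gives $\sqrt Q\,g=1+CI^{2j+2}+O(I^{2j+6})$
with a constant $C$. Multiplying by $S$ we get $Xg=S+CI^{2j+2}+O(I^{2j+6})$, which fails
at the term $I^{2j+4}$.
\end{proof}

\end{document}
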